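\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bv}[1]{\mathbf{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{fullone}{Theorem 1}

\title{Short Proofs for Uniform Row Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A uniform sample of $m$ rows can be a poor approximation to an $n\times d$
matrix. Cohen, Lee, Musco, Musco, Peng, and Sidford showed that it still yields
upper bounds on all the leverage scores, with expected total at most $nd/m$.
We derive this from one observation: the estimate for a row is a maximum of
ratios, and the rest of the sample appears only in the denominator. This
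monotonicity gives both halves of the theorem, with no pseudoinverse update
formula and no auxiliary sampling experiment.

We also simplify the accompanying results. The coherence reducing reweighting,
originally the limit of an infinite algorithm, comes from maximizing one
explicit function. The high probability bounds, originally deduced from that
reweighting, follow without it from H\"older's inequality.
\end{abstract}

\section{Introduction}

To shrink a tall matrix $\bv A\in\R^{n\times d}$ while roughly preserving every
norm $\norm{\bv{Ax}}$, it suffices to sample rows according to upper bounds on
their \emph{leverage scores}
$\tau_i(\bv A)=\bv a_i^\top(\bv A^\top\bv A)^+\bv a_i$. The number of rows kept
is proportional to the sum of these bounds. The main theorem of Cohen et al.\
\cite{CLM} says that bounds with a small sum can be read off a uniform sample.

\begin{theorem}[Estimates from a Uniform Sample \cite{CLM}]\label{main}
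A uniformly random set of $m$ rows of $\bv A$ determines estimates
$\tilde\tau_i\ge\tau_i(\bv A)$, defined in Section \ref{sec:main}, such that
$\E\sum_i\tilde\tau_i\le nd/m$.
\end{theorem}

Behind it the authors identify a structural fact, their Theorem 2: any matrix
can be brought to coherence $\max_i\tau_i\le\alpha$ by shrinking at most
$d/\alpha$ rows. From that fact they obtain two high probability variants of
Theorem \ref{main}, their Theorems 3 and 4. This note reproves all four
theorems, under the same numbers.

\subsection{Our Approach}

The original proof of Theorem \ref{main} takes about a page. It identifies
$\tilde\tau_i$ with the score of row $i$ in the sample enlarged by that row,
using three cases and the Sherman--Morrison formula for pseudoinverses. It
compares pseudoinverses to get $\tilde\tau_i\ge\tau_i$. It then bounds the
sampled and unsampled rows separately, the latter through a second experiment
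with $m+1$ rows, and adds the results.

We keep the idea of the enlarged sample, but express it as a maximum of ratios.
This makes it evident that $\tilde\tau_i$ depends only on the \emph{other}
sampled rows, and decreases when there are more of them. That one property is
used twice.
\begin{itemize}
\item The full matrix has the most other rows, so $\tilde\tau_i\ge\tau_i$.
\item If row $i$ is sampled, there is one place fewer for other rows, so
$\tilde\tau_i$ tends to be larger. The sample therefore carries at least its
$m/n$ share of the expected total. But it carries at most $d$.
\end{itemize}
The only linear algebra needed is the Cauchy--Schwarz inequality and the trace
of a projection.

The saving is larger for the structural theorem. Its original proof needs a
nonterminating ``whack-a-mole'' algorithm, rank one update formulas, a
perturbation bound to establish semicontinuity, and a separate count of the
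rows whose weight reaches zero. We replace these with one derivative and one
convergent subsequence.

\subsection{Road Map}
\begin{description}
\item[Section \ref{sec:back}] Earlier work and the origin of the ideas we use.
\item[Section \ref{sec:prelim}] Definitions and two standard lemmas.
\item[Section \ref{sec:main}] The main theorem. Its proof needs only Section
\ref{sec:scores}.
\item[Section \ref{sec:weights}] The reweighting theorem.
\item[Section \ref{sec:whp}] The high probability variants, without reweighting.
\end{description}

\section{Background}\label{sec:back}

\subsection{Row Sampling}
Spielman and Srivastava \cite{SS} showed that leverage score sampling gives
spectral approximations, and Li, Miller, and Peng \cite{LMP} computed the scores
iteratively. The closest work to ours is \cite{CLM} itself, whose proofs are the
simplest earlier ones we know.

Their expectation argument resembles the sampling lemmas for minimum spanning
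trees and geometric optimization \cite{Chan,GW}. Ours belongs to the same
leave-one-out tradition, with a correlation inequality in place of the exchange
identity. The description of a leverage score as a maximum of ratios is
folklore; see for example \cite{RMM}.

\subsection{Row Reweighting}
Later papers adapt the row-by-row procedure of \cite{CLM} to matrix completion
\cite{WZZ}, ridge leverage scores \cite{CMM}, and online leverage scores
\cite{BDM}. Our tool comes from elsewhere. The ratio of a monomial to a
determinant is the classical potential for radial isotropic position
\cite{Barthe,HM}, where leverage scores are prescribed exactly and a solution
need not exist. We cap the weights at $1$ and add a ridge term. The resulting
optimality condition is a regularized form of the Huber-type equations for
robust scatter estimation \cite{Maronna}. We have not seen this potential used
to prove the reweighting theorem.

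\section{Notation and Preliminaries}\label{sec:prelim}

The rows of $\bv A$ are $\bv a_1^\top,\dots,\bv a_n^\top$. For a set
$S\subseteq[n]$, $\bv S$ is its diagonal indicator matrix. Norms are Euclidean
and logarithms are natural. We set $0/0=0$, $1/\infty=0$, and $t/0=\infty$ for
$t>0$.

\subsection{Leverage Scores}\label{sec:scores}
For a matrix $\bv B$ with $d$ columns, the \emph{generalized leverage score}
$\tau_i^{\bv B}(\bv A)$ is $\bv a_i^\top(\bv B^\top\bv B)^+\bv a_i$ if
$\bv a_i\perp\ker\bv B$, and $\infty$ otherwise. Thus
$\tau_i(\bv A)=\tau_i^{\bv A}(\bv A)$. These numbers form the diagonal of the
orthogonal projection onto the column space of $\bv A$, so
\begin{equation}\label{trace}
\sum_i\tau_i(\bv A)=\rank(\bv A)\le d .
\end{equation}

\begin{lemma}[Scores as Ratios]\label{ratio}
$\displaystyle\tau_i^{\bv B}(\bv A)=\max_{\bv x\in\R^d}
\frac{(\bv a_i^\top\bv x)^2}{\norm{\bv{Bx}}^2}$.
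\end{lemma}
\begin{proof}
If $\bv a_i\not\perp\ker\bv B$, some $\bv x\in\ker\bv B$ gives the ratio
$\infty$. Otherwise $\bv a_i=\bv B^\top\bv{Bz}$ for
$\bv z=(\bv B^\top\bv B)^+\bv a_i$. By Cauchy--Schwarz the ratio
$\langle\bv{Bz},\bv{Bx}\rangle^2/\norm{\bv{Bx}}^2$ is at most
$\norm{\bv{Bz}}^2=\tau_i^{\bv B}(\bv A)$, with equality at $\bv x=\bv z$.
\end{proof}

\subsection{Sampling by Overestimates}
The following standard fact is used only in Section \ref{sec:whp}. Appendix
\ref{app} recalls how it follows from the matrix Chernoff bound.

\begin{lemma}[Spectral Approximation \cite{SS,Tropp}]\label{chernoff}
Let $0<\epsilon<1$ and $L>0$. Let $S$ contain each $i$ independently with
probability $p_i\ge\min\{1,L\tau_i(\bv A)\}$. Except with probability
$2de^{-\epsilon^2L/3}$,
\[
(1-\epsilon)\bv A^\top\bv A\preceq\sum_{i\in S}\bv a_i\bv a_i^\top/p_i
\preceq(1+\epsilon)\bv A^\top\bv A .
\]
\end{lemma}

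\section{Uniform Sampling via Monotonicity}\label{sec:main}

We now state Theorem \ref{main} in full and prove it.

\begin{fullone}[Full Statement]
Let $\bv A\in\R^{n\times d}$ and $1\le m\le n$, and let $S$ be a uniformly
random $m$-element subset of $[n]$. Put
\[
\tilde\tau_i=\begin{cases}
\tau_i^{\bv{SA}}(\bv A)&\text{if }i\in S,\\[2pt]
1\big/\big(1+1/\tau_i^{\bv{SA}}(\bv A)\big)&\text{if }i\notin S.
\end{cases}
\]
Then $\tilde\tau_i\ge\tau_i(\bv A)$ for every $i$, and
$\E\sum_{i=1}^n\tilde\tau_i\le nd/m$.
\end{fullone}

\begin{proof}
Lemma \ref{ratio}, followed for $i\notin S$ by the increasing map
$t\mapsto1/(1+1/t)$ on $[0,\infty]$, gives
\begin{equation}\label{key}
\tilde\tau_i=\max_{\bv x}\frac{(\bv a_i^\top\bv x)^2}
{(\bv a_i^\top\bv x)^2+\sum_{j\in S\setminus\{i\}}(\bv a_j^\top\bv x)^2}.
\end{equation}
This is a nonincreasing function of the set $S\setminus\{i\}$, and at $S=[n]$
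it equals $\tau_i(\bv A)$. Hence $\tilde\tau_i\ge\tau_i(\bv A)$.

The set $S\setminus\{i\}$ is a uniform choice of $m-1$ other rows given
$i\in S$, and of $m$ other rows given $i\notin S$. Deleting a random element of
the latter produces the former. So conditioning on $i\in S$ can only raise the
mean of $\tilde\tau_i$. Since $\Pr[i\in S]=m/n$, applying \eqref{trace} to
$\bv{SA}$ gives
\[
\frac mn\sum_{i}\E\tilde\tau_i
\le\sum_i\Pr[i\in S]\,\E[\tilde\tau_i\mid i\in S]
=\E\sum_{i\in S}\tau_i(\bv{SA})\le d.\qedhere
\]
\end{proof}

\paragraph{Remark.} The calculation in \cite{CLM} passes through the slightly
smaller bound $d(n+1)/(m+1)$. This too can be read off \eqref{key}, by
recasting their exchange argument as a count. The map
$(S,i)\mapsto(S\cup\{i\},i)$ is a bijection onto the pairs $(T,i)$ with $i\in T$
and $|T|\in\{m,m+1\}$. Hence
$\sum_S\sum_i\tilde\tau_i=\sum_T\rank(\bv{TA})\le d\binom{n+1}{m+1}$, and we
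divide by $\binom nm$.

\section{Coherence Reduction via a Determinant}\label{sec:weights}

Next we prove the structural theorem. Taking every $u_i=\alpha$ gives the
statement about coherence in the introduction.

\begin{theorem}[Reweighting to Prescribed Bounds \cite{CLM}]\label{weights}
For every $\bv A\in\R^{n\times d}$ and all $u_1,\dots,u_n>0$, there is a
diagonal $\bv W$ with entries in $[0,1]$ such that
\[
\tau_i(\bv{WA})\le u_i\ \text{ for all }i,
\qquad\text{and}\qquad
\sum_{i:\bv W_{ii}\ne1}u_i\le d .
\]
\end{theorem}

\begin{proof}
Fix $\lambda>0$ and write
$\bv M=\lambda\bv I+\sum_jw_j\bv a_j\bv a_j^\top$. Choose $\bv w\in[0,1]^n$ to
maximize the continuous function
\[
\frac{w_1^{u_1}\cdots w_n^{u_n}}{\det\bv M}.
\]
The maximum is positive, so every $w_i>0$. The logarithmic derivative in $w_i$
is $u_i/w_i-\bv a_i^\top\bv M^{-1}\bv a_i$. At the maximum it is nonnegative,
and it vanishes if $w_i<1$. That is,
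\[
w_i\,\bv a_i^\top\bv M^{-1}\bv a_i\le u_i,\qquad\text{with equality if }w_i<1.
\]
The left sides sum to $\tr(\bv I-\lambda\bv M^{-1})\le d$. Also
$(\bv a_i^\top\bv x)^2\le(\bv a_i^\top\bv M^{-1}\bv a_i)(\bv x^\top\bv{Mx})$
by Cauchy--Schwarz. Therefore
\begin{equation}\label{closed}
\sum_{i:w_i<1}u_i\le d,\qquad\text{and}\qquad
w_i(\bv a_i^\top\bv x)^2\le u_i\,\bv x^\top\bv{Mx}\ \text{ for all }i,\bv x.
\end{equation}

Let $\lambda\to0$ along a sequence on which $\bv w$ converges, and let
$\bv W_{ii}=\lim\sqrt{w_i}$. Both parts of \eqref{closed} survive. The first
does because a coordinate with limit below $1$ is eventually below $1$. The
second becomes $\bv W_{ii}^2(\bv a_i^\top\bv x)^2\le u_i\norm{\bv{WAx}}^2$,
which says $\tau_i(\bv{WA})\le u_i$ by Lemma \ref{ratio}.
\end{proof}

\section{Undersampling without Reweighting}\label{sec:whp}

Theorems 3 and 4 of \cite{CLM} sample rows independently, and were proved by
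applying matrix concentration to $\bv{WA}$. Here we show that the argument of
Section \ref{sec:main} reaches their size bounds directly.

Write $\tilde\tau_i(S)$ for the right side of \eqref{key}. If $S$ contains each
$i$ independently with probability $p_i$, then $\tilde\tau_i(S)$ is independent
of the event $i\in S$. Our correlation inequality becomes an equality:
\begin{equation}\label{indep}
\E\sum_ip_i\tilde\tau_i(S)=\E\sum_{i\in S}\tau_i(\bv{SA})\le d.
\end{equation}
Cutting the sample into $k$ parts turns this into a bound on a $k$th moment.

\begin{lemma}[Moment Bound]\label{moment}
Let $S$ contain each $i$ independently with probability $p_i$, and put
$t_i=\tau_i^{\bv{SA}}(\bv A)$. For every integer $k\ge1$,
\[
F=\sum_i\frac{p_i}{k+1/t_i}\qquad\text{satisfies}\qquad\E F^k\le d^k .
\]
\end{lemma}

\begin{proof}
Zero rows contribute nothing, so discard them. Assign each element of $S$
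independently and uniformly to one of $k$ parts $S_1,\dots,S_k$. Put
$F_j=\sum_i(p_i/k)\tilde\tau_i(S_j)$. By \eqref{indep}, $\E F_j\le d$.

For each $i$, Lemma \ref{ratio} provides $\bv x$ with $\bv a_i^\top\bv x=1$ and
$\norm{\bv{SAx}}^2=1/t_i$. Using this $\bv x$ in \eqref{key}, and then the
AM--GM inequality,
\[
k+\frac1{t_i}=\sum_{j=1}^k\big(1+\norm{\bv S_j\bv{Ax}}^2\big)
\ge\sum_{j=1}^k\frac1{\tilde\tau_i(S_j)}
\ge k\prod_{j=1}^k\tilde\tau_i(S_j)^{-1/k}.
\]
H\"older's inequality now gives
$F\le\sum_i\prod_j\big(\tfrac{p_i}k\tilde\tau_i(S_j)\big)^{1/k}
\le\prod_jF_j^{1/k}$.

It remains to show $\E\prod_jF_j\le\prod_j\E F_j$. This is the negative
association of balls in bins \cite{DR}, which we verify directly. Let
$\xi_{ij}$ indicate $i\in S_j$. For one $i$ at a time, replace the mutually
exclusive indicators $\xi_{i1},\dots,\xi_{ik}$ by independent ones with the same
mean $q=p_i/k$. With all other indicators fixed, monotonicity gives
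$F_j=f_j(1-\beta_j\xi_{ij})$ for some $f_j\ge0$ and $\beta_j\in[0,1]$. The
replacement changes the mean of $\prod_jF_j$ from
$(1-\sum_jq\beta_j)\prod_jf_j$ to $\prod_j(1-q\beta_j)\prod_jf_j$, which is no
smaller. After all replacements the $F_j$ are independent, and each has its
original distribution.
\end{proof}

Below, $c$ is a positive constant with $c\log d\ge1$. We will use the mediant
inequality
\begin{equation}\label{mediant}
\min\{1/k,\gamma t\}\le\frac{1+\gamma}{k+1/t}
\qquad(\gamma>0,\ t\in[0,\infty]).
\end{equation}

\begin{theorem}[Refining Overestimates by Undersampling \cite{CLM}]\label{under}
Let $u_i\ge\tau_i(\bv A)$, $\alpha\in(0,1]$, $L=9c\log d$, and
$p_i=\min\{1,\alpha Lu_i\}$. Let $\bv S'$ be diagonal with independent entries,
equal to $\sqrt{3\alpha/(4p_i)}$ with probability $p_i$ and to $0$ otherwise.
Put $u_i'=\min\{u_i,\tau_i^{\bv{S'A}}(\bv A)\}$. Then
\begin{enumerate}
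\item $\sum_iu_i'\le3d/\alpha$, except with probability $2d^{-2c}$;
\item $u_i'\ge\tau_i(\bv A)$ for all $i$, except with probability $2d^{1-c/3}$.
\end{enumerate}
The number of nonzeros of $\bv S'$ is a sum of independent indicators with mean
at most $\alpha L\sum_iu_i$.
\end{theorem}

\begin{proof}
The last sentence is immediate. Discard zero rows, so that all $p_i>0$. Let $S$
be the support of $\bv S'$, let $\bv B$ have rows $\bv b_i=\bv a_i/\sqrt{p_i}$,
and put $t_i=\tau_i^{\bv{SB}}(\bv B)$. Then
$\alpha u_i'=\min\{\alpha u_i,\frac43p_it_i\}$.

If $\alpha Lu_i\le1$, this equals $p_i\min\{1/L,\frac43t_i\}$. Otherwise
$p_i=1$, and we replace $\bv b_i$ by $N=\lceil\alpha Lu_i\rceil$ copies of
$\bv b_i/\sqrt N$, each kept with probability $1$. This leaves
$\norm{\bv{SBx}}$ unchanged, each copy has score $t_i/N$, and
$\alpha u_i'\le N\min\{1/L,\frac43t_i/N\}$. Let $F$ be the sum in Lemma
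\ref{moment} for the resulting matrix, with $k=\lfloor L\rfloor$. By
\eqref{mediant}, $\alpha\sum_iu_i'\le\frac73F$. By Markov's inequality, this
exceeds $3d$ with probability at most $(7/9)^k\le2d^{-2c}$.

For the second claim we follow \cite{CLM}. Let $\bar p_i=\min\{1,Lu_i\}$, so
that $p_i\le\bar p_i$ and $\alpha/p_i\le1/\bar p_i$. Enlarge $S$ to an
independent sample $\bar S$ with rates $\bar p_i$. Lemma \ref{chernoff} with
$\epsilon=1/3$ shows that, except with probability $2d^{1-c/3}$,
\[
(\bv{S'A})^\top\bv{S'A}\preceq
\tfrac34\sum_{i\in\bar S}\bv a_i\bv a_i^\top/\bar p_i\preceq\bv A^\top\bv A.
\]
Lemma \ref{ratio} then gives $\tau_i^{\bv{S'A}}(\bv A)\ge\tau_i(\bv A)$.
\end{proof}

\subsection{The Uniform Case}

For uniform rates the lemma applies to $\bv A$ itself.

\begin{theorem}[Resampling after a Uniform Sample \cite{CLM}]\label{unif}
Let $0<m\le n$ and $0<\epsilon<1$. Let $S$ contain each row independently with
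probability $m/n$, and put $v_i=\min\{1,\tau_i^{\bv{SA}}(\bv A)\}$. Form
$\tilde{\bv A}$ by keeping row $i$ independently with probability
$r_i=\min\{1,\epsilon^{-2}v_i\,c\log d\}$, divided by
$\sqrt{(1+\epsilon)r_i}$. Except with probability $4d^{1-c/3}$, the matrix
$\tilde{\bv A}$ has $O(\epsilon^{-2}nd\log d/m)$ rows and
\[
\tfrac{1-\epsilon}{1+\epsilon}\,\bv A^\top\bv A\preceq
\tilde{\bv A}^\top\tilde{\bv A}\preceq\bv A^\top\bv A .
\]
\end{theorem}

\begin{proof}
Lemma \ref{ratio} gives $v_i\ge\tau_i(\bv A)$ for every $S$, so Lemma
\ref{chernoff} gives the spectral bounds. Take $k=\lceil c\log d\rceil$ in
Lemma \ref{moment}. By \eqref{mediant},
\[
\sum_ir_i\le\epsilon^{-2}k\sum_i\min\{1/k,t_i\}\le2\epsilon^{-2}k\,\frac nm\,F .
\]
Except with probability $3^{-k}\le d^{-c}$, we have $F\le3d$, and the sum is at
most $R=6\epsilon^{-2}knd/m$. In that case the scalar Chernoff bound shows that
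at most $2R$ rows are kept, except with probability $e^{-R/3}\le d^{-c}$.
\end{proof}

\appendix
\section{Proof of the Standard Sampling Lemma}\label{app}

We use the following form of the matrix Chernoff bound
\cite[Theorem 1.1]{Tropp}. Let $\bv X_1,\bv X_2,\dots$ be finitely many
independent positive semidefinite $r\times r$ random matrices, each of norm at
most $1/L$, with $\sum_i\E\bv X_i=\bv I$. For $0<\epsilon<1$, all eigenvalues of
$\sum_i\bv X_i$ lie in $[1-\epsilon,1+\epsilon]$, except with probability
$2re^{-\epsilon^2L/3}$.

\begin{proof}[Proof of Lemma \ref{chernoff}]
Discard zero rows, restrict to the row space, and change basis so that
$\bv A^\top\bv A=\bv I$. Then $\norm{\bv a_i}^2=\tau_i(\bv A)$. Let
$\bv X_i=\bv a_i\bv a_i^\top/p_i$ if $i\in S$, and $\bv X_i=\bv 0$ otherwise. If
$p_i<1$, then $\norm{\bv X_i}\le1/L$. If $p_i=1$, then $\bv X_i$ is
deterministic, and we split it into equal summands of norm at most $1/L$. The
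bound above now applies.
\end{proof}

\end{document}
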